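\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lq}{\mathcal{L}_Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Failure of scattering below the ground state]{Failure of scattering below the ground state for mass critical NLS systems without mass-resonance condition}
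\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mass-critical Schr\"odinger systems with quadratic-type interaction. The model case is
\[
i\p_tu+\Delta u=-\bar uv,\qquad i\p_tv+\kappa\Delta v=-u^2,\qquad (t,x)\in\R\times\R^4 .
\]
Inui, Kishimoto and Nishimura proved that it scatters below the ground state if $\kappa=1/2$ (mass-resonance) or if the data are radial. We show that, without these assumptions, the ground state is in general not the scattering threshold. For every $\kappa\ne1/2$ and an open dense set of interactions, there are orbitally stable traveling waves of every mass slightly below that of the ground state. We give explicit examples that are arbitrarily close to the model and have the same ground state, and also a polynomial example with four components. For polynomial interactions with nonnegative coefficients, we prove that the least action is concave in the frequency and the squared speed, so that least-action waves never lie below the ground state. Non-radial scattering for the model itself is not decided here.
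\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Let $\kappa_1,\dots,\kappa_l$ be positive constants and $\sigma_1,\dots,\sigma_l$ positive integers. This paper concerns the system
\begin{equation}\label{sys}
i\p_tu_k+\kappa_k\Delta u_k=-\sigma_k\,\p_{\bar z_k}F(\vu),\qquad k=1,\dots,l,\quad (t,x)\in\R\times\R^4,
\end{equation}
for $\vu=(u_1,\dots,u_l)$. The interaction $F\in C^2(\C^l;\R)$ is positive somewhere and satisfies
\begin{equation}\label{hom}
F(\lambda z)=\lambda^3F(z)\quad(\lambda>0),\qquad F(e^{i\sigma\theta}z)=F(z)\quad(\theta\in\R),
\end{equation}
where $e^{i\sigma\theta}z:=(e^{i\sigma_k\theta}z_k)_k$ is the gauge transformation. The mass $M$, the energy $E=K-V$ and the momentum $P$ are conserved, where
\[
M=\sum_k\|u_k\|_{L^2}^2,\quad K=\sum_k\frac{\kappa_k}{\sigma_k}\|\nabla u_k\|_{L^2}^2,\quad V=\int F(\vu)\,dx,\quad P=\sum_k\frac1{\sigma_k}\Im\int\bar u_k\nabla u_k\,dx .
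\]
The scaling $\vu\mapsto\lambda^2\vu(\lambda^2t,\lambda x)$ preserves both \eqref{sys} and $M$, so the system is mass-critical. It is Galilean invariant under the \emph{mass-resonance condition} that $\kappa_k\sigma_k$ is independent of $k$.

Our main interest is the two-component system
\begin{equation}\label{two}
i\p_tu+\Delta u=-\p_{\bar u}F(u,v),\qquad i\p_tv+\kappa\Delta v=-2\,\p_{\bar v}F(u,v),
\end{equation}
for which $\sigma=(1,2)$ and mass-resonance means $\kappa=1/2$. The choice
\[
F_0(u,v):=\Re(u^2\bar v)
\]
gives the system in the abstract, which we call \emph{the model}. Replacing $v$ by $-v$ turns it into the system of \cite{HOT,IKN}.

\subsection{Known results for scattering below the ground state}
For the single focusing mass-critical NLS, Dodson \cite{Dod} showed that all solutions with mass less than that of the ground state scatter. For the model, Hayashi, Ozawa and Tanaka \cite{HOT} obtained global existence in $H^1$ below the ground state, and Noguera and Pastor \cite{NP1,NP2} extended this to a general class of interactions. Inui, Kishimoto and Nishimura \cite{IKN} proved scattering in $L^2(\R^4)$ below the ground state for the model with $\kappa=1/2$. For $\kappa\neq1/2$ they proved it for radial data.

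The results in $\R^5$ suggest that the radial assumption is only technical. There it was removed near mass-resonance for general interactions \cite{NP2}, and for every $\kappa$ for the model by Inui and Nishimura \cite{IN}. The latter proof uses a virial identity orthogonal to the momentum, and it does not reach the mass-critical dimension. Traveling waves of the model without mass-resonance were constructed by Fukaya, Hayashi and Inui \cite{FHI}.

Solitary waves below the ground state are known for some other mass-critical equations. The half-wave equation has traveling waves of arbitrarily small mass \cite{KLR}, because of its weak dispersion. For NLS with an $x$-dependent nonlinearity, Fibich and Wang \cite{FW} found stable standing waves, governed by the fourth derivative of the coefficient. Neither mechanism is present in \eqref{sys}, which has the usual dispersion and is invariant under translations and scaling.

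\subsection{Main results}
We first fix the terminology.

\begin{defn}
(i) A \emph{traveling wave} with frequency $\omega$ and velocity $c\in\R^4$ is a solution $e^{i\sigma\omega t}\vf(x-ct)$ with $0\ne\vf\in H^1$. Its profile $\vf$ is a critical point of the action
\[
S_{\omega,c}:=A_{\omega,c}-V,\qquad A_{\omega,c}:=K+\omega M-c\cdot P .
\]

(ii) Let $s_*:=4\min_k\kappa_k\sigma_k$ and $|c|^2<s_*\omega$, so that $A_{\omega,c}^{1/2}$ is an equivalent norm on $H^1$. For $V(\vf)>0$ put
\[
J_{\omega,c}(\vf):=\max_{t>0}S_{\omega,c}(t\vf)=\frac{4A_{\omega,c}(\vf)^3}{27V(\vf)^2},\qquad d(\omega,c):=\inf J_{\omega,c}.
\]
We denote by $\G_{\omega,c}$ the set of minimizers with $2A_{\omega,c}=3V$. Its elements are the profiles of \emph{least action}, and they satisfy $A_{\omega,c}=3d$ and $V=2d$.

(iii) The elements of $\G_{1,0}$ are the \emph{ground states}. We put $M_*:=d(1,0)$.
\end{defn}

Optimizing $J_{1,0}$ under the scaling shows that ground states satisfy $M=M_*$ and $K=V=2M_*$. It also gives the sharp Gagliardo--Nirenberg inequality
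\begin{equation}\label{GN}
V(\vf)\le\big(M(\vf)/M_*\big)^{1/2}K(\vf).
\end{equation}
The following recent result is used only for Theorems \ref{thm:explicit} and \ref{thm:poly}.

\begin{lem}[{Chen and Wang \cite[Theorem 1.1]{CW}}]\label{lem:CW}
For every $\kappa>0$, the system
\[
-\Delta\phi+\phi=\phi\psi,\qquad-\kappa\Delta\psi+2\psi=\phi^2\qquad\text{in }\R^4
\]
has a unique positive $H^1$ solution $Q=(\phi,\psi)$ up to translations, and it is radial about some point. The kernel of the linearized operator on real pairs is spanned by $\p_{x_1}Q,\dots,\p_{x_4}Q$.
\end{lem}

In the notation of \cite{CW}, take $\alpha=2/\kappa$ and the unknowns $(\sqrt{2/\kappa}\,\phi,\psi)$.

\begin{defn}\label{def:stable}
We say that \eqref{sys} \emph{has stable waves below the ground state} if there is $m_0<M_*$ with the following property. For every $m\in(m_0,M_*)$ and every $c\neq0$, there is a nonempty set $\Gamma\subset H^1$ of least-action profiles with mass $m$ and velocity $c$ such that:

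(i) $\Gamma$ is invariant under translations and gauge transformations, and is compact modulo translations.

(ii) For each $\e>0$ there is $\delta>0$ such that $\dist_{H^1}(\vu(0),\Gamma)<\delta$ implies that $\vu$ is global and $\sup_{t\in\R}\dist_{H^1}(\vu(t),\Gamma)<\e$.
\end{defn}

In this situation, all data in an $H^1$-neighborhood of $\Gamma$ have mass less than $M_*$ and scatter in neither time direction (see Lemma \ref{lem:wp}). Our first result is an explicit example.

\begin{thm}\label{thm:explicit}
Let $\kappa\ne1/2$ and $0<\e\le1$. Then \eqref{two} with
\[
F=F_\e(u,v):=\Re(u^2\bar v)-\e\,\frac{|\Im(u^2\bar v)|^3}{(|u|^2+|v|^2)^3}
\]
has stable waves below the ground state. In particular, scattering below the ground state fails on a nonempty open subset of $H^1(\R^4)^2$.
\end{thm}

The function $F_\e$ is $C^{2,1}$, agrees with $F_0$ up to second order on $\R^2$, and satisfies $|F_\e|\le|u|^2|v|$. Hence it satisfies the hypotheses (H1)--(H8) of \cite{NP2}. Its ground states, sharp inequality \eqref{GN} and linearization at the ground state are those of the model (see Lemma \ref{lem:pos}).

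The failure is in fact generic. Let $\X$ be the space of $F\in C^2(\C^2;\R)$ that satisfy \eqref{hom} with $\sigma=(1,2)$ and $F(\bar z)=F(z)$, with the $C^2$ norm on the unit ball. Let $\U$ be the set of $F\in\X$ such that:
\begin{itemize}
\item[(U1)] $F(|u|,|v|)-F(u,v)\ge\beta\big(|u|^2|v|-\Re(u^2\bar v)\big)$ on $\C^2$ for some $\beta>0$;
\item[(U2)] $F$ is positive somewhere, and no ground state has $u\equiv0$.
\end{itemize}
The set $\U$ is open (Lemma \ref{lem:pos}) and contains $F_0$ and $F_\e$.

\begin{thm}\label{thm:generic}
(i) If $\kappa\ne1/2$, then \eqref{two} has stable waves below the ground state for all $F$ in an open and dense subset of $\U$.

(ii) If $\kappa=1/2$, then for every $F\in\U$ all traveling waves have mass at least $M_*$.
\end{thm}

The phenomenon also occurs for polynomial interactions.

\begin{thm}\label{thm:poly}
Let $l=4$, $\sigma=(1,2,3,2)$, $(\kappa_k)_k=(1,\frac12,\frac13,\kappa)$, and
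\[
F(z)=\Re\big(z_1^2\bar z_2+\alpha_1z_1z_2\bar z_3+\alpha_2z_1^2\bar z_4-\alpha_3z_1z_4\bar z_3\big).
\]
For every sufficiently large $\kappa$, there is an open set of $\alpha\in(0,\infty)^3$, with $0$ in its closure, for which \eqref{sys} has stable waves below the ground state.
\end{thm}

At $\alpha=0$ this is the mass-resonant model together with two free equations, and it scatters below the ground state by \cite{IKN}. The next theorem shows that the minus sign in front of $\alpha_3$ is essential.

\begin{thm}\label{thm:concave}
Let $F(z)=\Re\sum a_{ijk}z_iz_j\bar z_k$ satisfy \eqref{hom}, with all $a_{ijk}\ge0$ and not all zero. Then $d(\omega,c)$ is a concave function of $(\omega,|c|^2)$, and $M(\vf)\ge M_*$ for every $\vf\in\G_{\omega,c}$. For the model with $\kappa\ne1/2$ and $c\ne0$, the inequality is strict.
\end{thm}

\begin{rem}
We do not settle the non-radial problem for $F_0$ itself when $\kappa\neq1/2$. Theorem \ref{thm:concave} excludes only least-action waves. Theorems \ref{thm:explicit} and \ref{thm:generic} show that scattering for $F_0$, if true, is destroyed by arbitrarily small perturbations. It therefore cannot follow from the conservation laws, the virial identity for $\int x\cdot\Im(\bar u\nabla u+\frac12\bar v\nabla v)$, \eqref{GN} and the linearized operator alone.
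\end{rem}

\subsection{Idea of proof}
By scaling and rotation, $d$ is determined by a function of one variable:
\begin{equation}\label{q}
d(\omega,c)=\omega M_*-|c|^2q\Big(\frac{|c|^2}{\omega}\Big),\qquad q(s):=\frac{M_*-d(1,\sqrt s\,e_1)}{s}\quad(0<s<s_*).
\end{equation}
Under mass-resonance $q$ is constant. Where $q$ is differentiable, the mass of a least-action wave is $\p_\omega d=M_*+s^2q'(s)$. This suggests looking for a decrease of $q$. We show that if $q$ fails to be non-decreasing, then $d(\omega,c)-m\omega$ has a local minimum in $\omega$ for all $m$ slightly below $M_*$. This local minimum gives a potential well, in the spirit of Shatah \cite{Sha}.

For $\kappa\ne1/2$, the relative phase $\arg(u^2\bar v)$ of a slow wave is of size $|c|$ and is not identically zero. The limit $q(0+)$ depends only on the second derivative of $F$ in this phase. An additional cost for larger phases lowers $q(s)$ without changing $q(0+)$. In the polynomial example, the decrease of $q$ comes from Newton's theorem for the kernel $|\xi|^{-2}$.

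Theorem \ref{thm:concave} was suggested by Polzer's theorem \cite{Pol} that the polaron energy is concave in the squared momentum. As in that work, we represent the relevant quantity as a mixture of Gaussians. Here the representation comes from high tensor powers of $V$.

{\bf Organization of this paper.}
Section 2 contains the variational preliminaries, and Section 3 the stability criterion. Sections 4, 5 and 6 treat two-component systems, the polynomial example and nonnegative couplings, respectively. Two standard arguments are given in the appendices.

\section{Preliminaries}

We write $\|\cdot\|$ for the $H^1$ norm and $\hat f$ for the unitary Fourier transform. With $L_k(\xi):=\kappa_k|\xi|^2-c\cdot\xi+\sigma_k\omega$ we have
\[
A_{\omega,c}(\vf)=\sum_k\sigma_k^{-1}\int L_k|\hat f_k|^2\,d\xi,\qquad d=\tfrac4{27}\Lambda^{-2},\quad\text{where}\quad\Lambda(\omega,c):=\sup_{A_{\omega,c}=1}V .
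\]

\subsection{Well-posedness}

\begin{lem}\label{lem:wp}
If $\vu(0)\in H^1$ and $M(\vu(0))<M_*$, then \eqref{sys} has a unique global solution, which is bounded in $H^1$ and conserves $M$, $E$ and $P$. If it approaches a free solution in $L^2$ as $t\to\infty$ (or $-\infty$), then $\|\vu(t)\|_{L^3}\to0$ in that limit.
\end{lem}

\begin{proof}
The nonlinearity is $C^1$ with derivative $O(|z|)$, hence $H^1$-subcritical. Local well-posedness and the conservation laws follow from Kato's argument \cite[Section 4.4]{Caz}, and \eqref{GN} bounds $K$. For the last claim, approximate the scattering state within $\delta$ in $L^2$ by a Schwartz function. Its free evolution tends to $0$ in $L^3\cap L^4$. The remainder is $O(\delta)$ in $L^2$ and $O(1)$ in $L^4$ for large $|t|$, hence $O(\delta^{1/3})$ in $L^3$.
\end{proof}

\subsection{Least-action waves}
The next lemma is proved in Appendix \ref{appA}. For the model, compare \cite{FHI}.

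\begin{lem}\label{lem:d}
(i) $d(\omega,c)$ is positive and depends continuously on $(\omega,c,F)$, where $F$ is measured in the supremum norm on the unit ball.

(ii) If $A_{\omega,c}(\vf_n)\to3d(\omega,c)$ and $V(\vf_n)\to2d(\omega,c)$, then a subsequence converges in $H^1$, after translations, to an element of $\G_{\omega,c}$. In particular $\G_{\omega,c}\neq\emptyset$. The same conclusion holds if $\vf_n$ are least-action profiles for parameters converging to $(\omega,c,F)$.

(iii) If $\vf\in\G_{\omega,c}$, then $d(\omega+h,c)\le d(\omega,c)+M(\vf)h+O(h^2)$ as $h\to0$.
\end{lem}

\subsection{Mass-resonance case}

\begin{proof}[Proof of Theorem \ref{thm:generic} (ii)]
Let $\kappa=1/2$, and let $\vf$ be the profile of a traveling wave. Then $\mathbf g:=e^{-i\sigma c\cdot x/2}\vf$ is a critical point of $S_{\omega',0}$ with $\omega'=\omega-|c|^2/4$, and $\mathbf g\in H^2$. The Nehari and Pohozaev identities for $\mathbf g$ read
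\[
K+\omega'M=\tfrac32V,\qquad\tfrac12K+\omega'M=V .
\]
Thus $K(\mathbf g)=V(\mathbf g)$, and \eqref{GN} gives $M(\vf)=M(\mathbf g)\ge M_*$.
\end{proof}

\section{Potential well: Stability criterion}

\begin{prop}\label{prop:crit}
Assume that
\begin{equation}\label{crit}
q(s_1)>q(s_2)\qquad\text{for some }0<s_1<s_2<s_*.
\end{equation}
Then \eqref{sys} has stable waves below the ground state.
\end{prop}

By Lemma \ref{lem:d} (i), condition \eqref{crit} is open with respect to $F$.

\begin{proof}
By scaling we may take $|c|=1$. Put $\omega_j=1/s_j$, so that $\omega_2<\omega_1$. Let $m\in(0,M_*)$ satisfy
\[
(M_*-m)(\omega_1-\omega_2)<q(s_1)-q(s_2).
\]
The function
\[
g(\omega):=d(\omega,c)-m\omega=(M_*-m)\omega-q(1/\omega)
\]
is continuous on $[\omega_2,\infty)$, and $g(\omega_1)<g(\omega_2)$. Moreover, $g(\omega)/\omega=d(1,c/\sqrt\omega)-m\to M_*-m>0$ as $\omega\to\infty$. Hence $g$ attains its minimum $g_0$. The set $\Omega$ of minimum points is a compact subset of $(\omega_2,\omega_3)$ for some $\omega_3$. Define
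\[
\Gamma:=\bigcup_{\omega\in\Omega}\G_{\omega,c}.
\]
If $\omega\in\Omega$ and $\vf\in\G_{\omega,c}$, then Lemma \ref{lem:d} (iii) gives
\[
0\le g(\omega+h)-g(\omega)\le(M(\vf)-m)h+O(h^2)
\]
for small $h$ of both signs. Therefore $M=m$ and $E-c\cdot P=g_0$ on $\Gamma$. Property (i) of Definition \ref{def:stable} follows from Lemma \ref{lem:d} (ii).

To prove stability, consider the continuous functional
\[
\varpi(\vf):=\frac{\frac32V(\vf)-K(\vf)+c\cdot P(\vf)}{M(\vf)}\qquad(\vf\ne0),
\]
which equals $\omega$ on $\G_{\omega,c}$. If $\varpi(\vf)=\omega\in[\omega_2,\omega_3]$, then $2A_{\omega,c}(\vf)=3V(\vf)>0$. Hence $S_{\omega,c}(\vf)=J_{\omega,c}(\vf)\ge d(\omega,c)$, that is,
\begin{equation}\label{well}
(E-c\cdot P)(\vf)\ge g(\omega)+(m-M(\vf))\,\omega .
\end{equation}

Let $\vu_n$ be solutions with $\dist(\vu_n(0),\Gamma)\to0$, and let $t_n\in\R$. For large $n$ these solutions are global, and $\varpi(\vu_n(0))\in(\omega_2,\omega_3)$. Their conserved quantities satisfy $M\to m$ and $E-c\cdot P\to g_0$. Since $g(\omega_2),g(\omega_3)>g_0$, \eqref{well} shows that $\varpi(\vu_n(t))$ stays in $(\omega_2,\omega_3)$ for all $t$, if $n$ is large.

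Along a subsequence, $\varpi_n:=\varpi(\vu_n(t_n))$ converges to some $\omega$, and $\omega\in\Omega$ by \eqref{well}. Consequently
\[
\tfrac13A_{\varpi_n,c}(\vu_n(t_n))=\tfrac12V(\vu_n(t_n))=S_{\varpi_n,c}(\vu_n(t_n))\to g_0+m\omega=d(\omega,c).
\]
By Lemma \ref{lem:d} (ii), $\dist(\vu_n(t_n),\Gamma)\to0$ along a further subsequence. This proves property (ii).
\end{proof}

\section{Slow waves: Two-component systems}

Throughout this section we consider \eqref{two}.

\subsection{Ground states}

\begin{lem}\label{lem:pos}
The set $\U$ is open in $\X$. For $F\in\U$, every ground state has the form $e^{i\sigma\theta}Q$, where $Q=(\phi,\psi)$ has positive $C^1$ components. The set $\G^+$ of such $Q$ and the number $M_*$ depend only on the restriction of $F$ to $[0,\infty)^2$.
\end{lem}

\begin{proof}
Let $G\in\X$ and $z=(r,\rho)\in[0,\infty)^2$. The function
\[
g(\vartheta):=G(r,\rho e^{i\vartheta})=G(re^{-i\vartheta/2},\rho)
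\]
is even. The first expression gives $|g''|\lesssim\|G\|_\X\,\rho|z|^2$. Since $G(-u,v)=G(u,v)$, we have $D_uG(0,v)=0$, and so the second gives $|g''|\lesssim\|G\|_\X\,r^2|z|$. Together they give $|g''|\lesssim\|G\|_\X\,r^2\rho$, and hence
\[
|g(\vartheta)-g(0)|\lesssim\|G\|_\X\,r^2\rho\,(1-\cos\vartheta).
\]
Thus (U1) is an open condition. Condition (U2) is open by Lemma \ref{lem:d} (ii).

Passing from $(u,v)$ to $(|u|,|v|)$ does not increase $A_{1,0}$ and, by (U1), does not decrease $V$. So if $(u,v)$ is a ground state, then so is $Q=(\phi,\psi):=(|u|,|v|)$, and both quantities are unchanged. By elliptic regularity, $Q$ is bounded and $C^1$. Writing $F=F(r,\rho)$ on $\R^2$, we have
\[
-\Delta\phi+\phi=\tfrac12F_r(Q),\qquad-\kappa\Delta\psi+2\psi=F_\rho(Q).
\]
Here $F_r(0,\rho)=0$, and (U1) at the points $(r,-\rho)$ gives $F_\rho(r,0)\ge\beta r^2$. Hence $F_r(Q)\ge-C\phi$ and $F_\rho(Q)\ge\beta\phi^2-C\psi$. By (U2) and the strong maximum principle, $\phi>0$, and then $\psi>0$.

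Equality of the kinetic energies now forces $u$ and $v$ to have constant phases, and (U1) forces $u^2\bar v>0$. The last claim holds because $J_{1,0}$ can be minimized over nonnegative pairs.
\end{proof}

\subsection{Expansion at zero speed}
Let $F\in\U$ and $Q=(\phi,\psi)\in\G^+$. For real $\zeta=(\zeta_1,\zeta_2)\in H^1$ set
\begin{gather*}
B_Q(\zeta):=\frac12\int\frac{d^2}{dt^2}F(Q+it\zeta)\Big|_{t=0}dx,\qquad\Lq(\zeta):=A_{1,0}(\zeta)-B_Q(\zeta),\\
\ell_Q(\zeta):=\int\big(2\phi\,\p_{x_1}\zeta_1+\psi\,\p_{x_1}\zeta_2\big)\,dx,\qquad\mu(Q):=\sup_\zeta\big(\ell_Q(\zeta)-\Lq(\zeta)\big).
\end{gather*}

\begin{lem}\label{lem:L}
(i) $\Lq$ is nonnegative, its kernel is spanned by $\sigma Q=(\phi,2\psi)$, and it is coercive in $H^1$ on the $L^2$-orthogonal complement of $\sigma Q$. The supremum $\mu(Q)$ is attained at a unique point $\zeta^Q$ of this complement.

(ii) If $\kappa\ne1/2$, then $2\psi\zeta^Q_1-\phi\zeta_2^Q\not\equiv0$.
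\end{lem}

\begin{proof}
Write $\zeta=(\phi\theta_1,\psi\theta_2)$ and $\Theta=2\theta_1-\theta_2$. For $\zeta\in C_c^1$, we expand $S_{1,0}(\phi e^{it\theta_1},\psi e^{it\theta_2})$ to second order in $t$. Since $Q$ is a critical point, this gives
\begin{equation}\label{gsr}
\Lq(\zeta)=\int\Big(\phi^2|\nabla\theta_1|^2+\frac\kappa2\psi^2|\nabla\theta_2|^2+W\Theta^2\Big)dx,
\end{equation}
where $W:=-\frac12\p_\vartheta^2F(\phi,\psi e^{i\vartheta})|_{\vartheta=0}\ge\frac\beta2\phi^2\psi$ by (U1). By density, \eqref{gsr} holds for compactly supported $\zeta\in H^1$. By Fatou's lemma, it holds with ``$\ge$'' for all $\zeta\in H^1$.

Hence $\Lq\ge0$, and it vanishes only on multiples of $\sigma Q$. It does vanish there, by gauge invariance. Coercivity follows because $B_Q$ is weakly continuous on $H^1$. Since $\ell_Q(\sigma Q)=0$, (i) is proved.

Suppose that $\Theta\equiv0$ for $\zeta=\zeta^Q$. We test the Euler--Lagrange equation with compactly supported functions and use the polarized form of \eqref{gsr}. This yields
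\[
\nabla\cdot(\phi^2\nabla h_1)=\nabla\cdot(\psi^2\nabla h_2)=0,\qquad h_1:=\theta_1-\frac{x_1}2,\quad h_2:=\theta_2-\frac{x_1}{2\kappa}.
\]
Let $\chi_R$ be a standard cutoff, equal to $1$ on $|x|\le R$ and to $0$ on $|x|\ge2R$. Testing with $\chi_R^2h_1$, we find
\[
\int\chi_R^2\phi^2|\nabla h_1|^2\le4\int|\nabla\chi_R|^2\phi^2h_1^2\lesssim\int_{|x|\ge R}\big(R^{-2}\zeta_1^2+\phi^2\big)\to0\qquad(R\to\infty).
\]
So $h_1$ is constant, and likewise $h_2$. Then $\Theta=(1-\frac1{2\kappa})x_1+\mathrm{const}$, which contradicts $\Theta\equiv0$ when $\kappa\ne1/2$.
\end{proof}

\begin{lem}\label{lem:q0}
For $F\in\U$, the limit $q(0+)$ exists and equals $\max_{Q\in\G^+}\mu(Q)$. Moreover, let $c_n\downarrow0$ and $\vf_n\in\G_{1,c_ne_1}$. Then there is a maximizing $Q$ such that, along a subsequence and after translations and gauge transformations,
\[
\Re\vf_n\to Q,\qquad c_n^{-1}\Im\vf_n\to\zeta^Q\qquad\text{in }H^1 .
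\]
\end{lem}

\begin{proof}
For real $\va,\vb\in H^1$ and $c\in\R$, we have
\[
A_{1,ce_1}(\va+i\vb)=A_{1,0}(\va)+A_{1,0}(\vb)-c\,\ell_{\va}(\vb).
\]
Let $(\va,\vb,c)\to(Q,0,0)$. The function $F(\va+i\vb)$ is even in $\vb$, and $\vf\mapsto D^2F(\vf)$ is continuous on $L^3$. Thus $V(\va+i\vb)=V(\va)+B_Q(\vb)+o(\|\vb\|^2)$. The gradient of $(A,V)\mapsto4A^3/(27V^2)$ at $(3M_*,2M_*)$ is $(1,-1)$. Therefore
\begin{equation}\label{exp}
J_{1,ce_1}(\va+i\vb)=J_{1,0}(\va)+\Lq(\vb)-c\,\ell_Q(\vb)+o(\|\vb\|^2+c^2).
\end{equation}
Taking $\va=Q$ and $\vb=c\zeta^Q$, we obtain
\begin{equation}\label{upper}
d(1,ce_1)\le M_*-c^2\mu(Q)+o(c^2)\qquad\text{for every }Q\in\G^+ .
\end{equation}

By Lemmas \ref{lem:d} and \ref{lem:pos}, we may assume that $\vf_n=\va_n+i\vb_n\to Q\in\G^+$. We choose the gauge that minimizes $\|e^{i\sigma\theta}\vf_n-Q\|_{L^2}$. This preserves the convergence and makes $\vb_n$ orthogonal to $\sigma Q$. Using $J_{1,0}(\va_n)\ge M_*$ and completing the square in \eqref{exp}, we get
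\[
d(1,c_ne_1)\ge M_*-c_n^2\mu(Q)+\Lq(\vb_n-c_n\zeta^Q)+o\big(\|\vb_n-c_n\zeta^Q\|^2+c_n^2\big).
\]
By coercivity and \eqref{upper}, it follows that $\vb_n=c_n\zeta^Q+o(c_n)$, that $q(c_n^2)\to\mu(Q)$, and that $Q$ maximizes $\mu$. As the sequence $c_n$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Generic failure}

\begin{proof}[Proof of Theorem \ref{thm:generic} (i)]
By Proposition \ref{prop:crit}, it suffices to show that \eqref{crit} holds on a dense subset of $\U$. Put $I(z):=|z|^{-3}\Im(u^2\bar v)$ and
\[
G_0:=|z|^3I^2,\qquad G_\tau:=|z|^3\frac{I^4}{\tau^2+I^2}\quad(0<\tau\le1).
\]
The function $t^4/(\tau^2+t^2)$ and its first two derivatives are bounded on $[-1,1]$ uniformly in $\tau$. So $\{G_\tau\}$ is bounded in $\X$. In addition,
\begin{equation}\label{unif}
0\le G_0-G_\tau\le\tau^2|z|^3 .
\end{equation}

Fix $F\in\U$, and let $\e>0$ be so small that $F-\e G_\tau\in\U$ for all $\tau\in[0,1]$. Let $q$ be the function \eqref{q} for $F$, and $q_\tau$ the one for $F-\e G_\tau$. Since $G_\tau=0$ on $\R^2$, all these interactions have the same $M_*$ and $\G^+$.

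For $\tau>0$, $G_\tau$ vanishes to fourth order on $\R^2\setminus\{0\}$. Hence the forms $\Lq$ are those of $F$, and $q_\tau(0+)=q(0+)$ by Lemma \ref{lem:q0}. For $\tau=0$, the form $\Lq$ is increased by
\[
\e\int\frac{\phi^2(2\psi\zeta_1-\phi\zeta_2)^2}{|Q|^3}\,dx .
\]
This strictly lowers $\mu(Q)$ for every $Q\in\G^+$. Otherwise the new maximizer would equal $\zeta^Q$ and make this integral vanish, contrary to Lemma \ref{lem:L} (ii). Since the maximum in Lemma \ref{lem:q0} is attained, we get $q_0(0+)<q(0+)$.

Fix $s_2$ with $q_0(s_2)<q(0+)$. By \eqref{unif} and Lemma \ref{lem:d} (i), $q_\tau(s_2)\to q_0(s_2)$ as $\tau\to0$. Thus $q_\tau(s_2)<q_\tau(0+)$ for small $\tau>0$, and \eqref{crit} holds for $F-\e G_\tau$. The distance from this interaction to $F$ is $O(\e)$.
\end{proof}

\subsection{The explicit example}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The interactions $F_\e$ and $F_0$ have the same $M_*$, $\G^+$ and $\Lq$. By Lemma \ref{lem:CW}, $\G^+$ consists of the translates of one pair $Q$, so $q(0+)=\mu(Q)$. Take $c_n\downarrow0$ and least-action profiles
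\[
\vf_n=(u_n,v_n)=\va_n+i\vb_n
\]
for $F_\e$ as in Lemma \ref{lem:q0}. We translate $\vf_n$ by $o(1)$ and multiply it by $1+o(1)$, which does not change $J$. In this way we may assume that $\eta_n:=\va_n-Q$ is orthogonal to $Q$ and to each $\p_{x_j}Q$ in the inner product $A_{1,0}$.

Let $Y$ be the space of real pairs that are $A_{1,0}$-orthogonal to $Q$. Both $A_{1,0}'(Q)$ and $V'(Q)$ vanish on $Y$. So the Hessians of $J_{1,0}$ and $S_{1,0}$ at $Q$ agree on $Y$, and they are nonnegative there by minimality. The space $Y$ is also orthogonal to $Q$ for the Hessian of $S_{1,0}$. By Lemma \ref{lem:CW}, the null space in $Y$ is therefore spanned by the $\p_{x_j}Q$. Since the Hessian is a compact perturbation of $2A_{1,0}$, there is $\nu>0$ such that
\begin{equation}\label{coer}
J_{1,0}(\va_n)\ge M_*+\nu\|\eta_n\|^2\qquad\text{for large }n .
\end{equation}

We have $F_0(\va+i\vb)=F_0(\va)+2a_1b_1b_2-a_2b_1^2$ and $\|\vb_n\|=O(c_n)$. Hence
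\[
V(\vf_n)=V(\va_n)+B_Q(\vb_n)-\e R_n+O(c_n^2\|\eta_n\|),\qquad R_n:=\int\frac{|\Im(u_n^2\bar v_n)|^3}{|\vf_n|^6}\,dx .
\]
The bound $|\Im(u_n^2\bar v_n)|\lesssim|\vf_n|^2|\vb_n|$ gives $R_n=O(c_n^3)$. On the other hand, Fatou's lemma and Lemma \ref{lem:L} (ii) give
\[
\liminf_{n\to\infty}c_n^{-3}R_n\ge\int\frac{\phi^3\,|2\psi\zeta_1^Q-\phi\zeta^Q_2|^3}{|Q|^6}\,dx>0 .
\]
Repeating the derivation of \eqref{exp} with these error terms and using \eqref{coer}, we obtain
\begin{align*}
d(1,c_ne_1)&=J_{1,0}(\va_n)+\Lq(\vb_n)-c_n\ell_Q(\vb_n)+\e R_n+O(c_n^2\|\eta_n\|+c_n^4)\\
&\ge M_*-c_n^2\mu(Q)+\e R_n-O(c_n^4).
\end{align*}
Thus $q(c_n^2)<\mu(Q)=q(0+)$ for large $n$, and Proposition \ref{prop:crit} applies.
\end{proof}

\section{Weak coupling: A polynomial system}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We take $\alpha=(\e,\delta\e,\delta\lambda)$, so that
\[
F=F'(z')+\delta\Re\big(H(z')\bar z_4\big),\qquad z'=(z_1,z_2,z_3),
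\]
where
\[
F':=\Re(z_1^2\bar z_2+\e z_1z_2\bar z_3),\qquad H:=\e z_1^2-\lambda\bar z_1z_3 .
\]
We choose $\lambda,\kappa,\e,\delta$ in this order so that \eqref{crit} holds. Since $\e$ and $\delta$ can be taken arbitrarily small and \eqref{crit} is an open condition, this proves the theorem.

\emph{Step 1: choice of $\lambda$ and $\kappa$.}
Let $(\phi,\psi)$ be the positive radial ground state of the mass-resonant model. Put
\[
\chi:=\tfrac32\big(3-\tfrac13\Delta\big)^{-1}(\phi\psi)>0,\qquad\lambda:=\frac{\int\phi^2}{\int\phi\chi},\qquad h:=\phi^2-\lambda\phi\chi .
\]
Then $h\in L^1\cap L^2$ is radial and $\hat h(0)=0$. Also $h\not\equiv0$. Indeed, $\phi=\lambda\chi$ and $-\Delta\phi=\phi\psi-\phi$ would give $\frac83+\frac13\psi=\frac32\lambda\psi$, which is impossible.

By Newton's theorem in $\R^4$,
\[
\Phi(c):=\int\frac{|\hat h(\xi)|^2}{|\xi+c|^2}\,d\xi=\Phi(0)-\int_{|\xi|<|c|}|\hat h(\xi)|^2\Big(\frac1{|\xi|^2}-\frac1{|c|^2}\Big)d\xi .
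\]
The last integral is positive for large $|c|$. It is $o(|c|^2)$ as $c\to0$, because $\hat h$ is continuous and vanishes at the origin. Hence there are $c_1,c_2$ with $0<|c_1|<|c_2|$ and
\begin{equation}\label{Phi}
\frac{\Phi(c_1)-\Phi(0)}{|c_1|^2}>\frac{\Phi(c_2)-\Phi(0)}{|c_2|^2}.
\end{equation}
For $\kappa>1/2$ define
\[
\tilde L_c(\xi):=(\kappa-\tfrac12)|\xi+c|^2+\tfrac12|\xi|^2+2,\qquad R_c(g):=\int\frac{|\hat g|^2}{\tilde L_c}\,d\xi .
\]
By monotone convergence, $(\kappa-\frac12)R_c(h)\to\Phi(c)$ as $\kappa\to\infty$. So for every large $\kappa$, \eqref{Phi} holds with $R_c(h)$ in place of $\Phi(c)$. We fix such a $\kappa$.

\emph{Step 2: choice of $\e$.}
Let $\G'$ be the set of ground states of the three-component system with interaction $F'$, and set
\[
r(c):=\max_{Q\in\G'}R_c(H(Q)).
\]
As $\e\to0$, Lemmas \ref{lem:d}, \ref{lem:pos} and \ref{lem:CW} show that the elements $Q\in\G'$ converge in $H^1$ to $(\phi,\psi,0)$, up to translations and gauge transformations. The third equation is
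\[
(3-\tfrac13\Delta)Q_3=\tfrac32\e\,Q_1Q_2 .
\]
Hence $Q_3/\e\to\chi$ in $H^1$, and $H(Q)/\e\to h$ in $L^2$. It follows that $\e^{-2}r(c)\to R_c(h)$ for each $c$. We fix $\e$ so small that \eqref{Phi} holds with $r$ in place of $\Phi$.

\emph{Step 3: choice of $\delta$.}
Here $s_*=4$. Let $c\in\{0,c_1,c_2\}$ and $\omega=1+|c|^2/4$. The substitution $\vf\mapsto e^{i\sigma c\cdot x/2}\vf$ preserves $V$ and turns $A_{\omega,c}$ into
\[
A'(\vf')+\frac12\int\tilde L_c|\hat f_4|^2\,d\xi ,
\]
where $\vf'=(f_1,f_2,f_3)$ and $A'$ is the form $A_{1,0}$ of the three-component system. Let $V'$, $\Lambda'$, $d'$ be the other quantities of that system at $(1,0)$. Maximizing in $f_4$ by the Cauchy--Schwarz inequality gives
\[
\Lambda(\omega,c)=\sup_{A'(\vf')=1,\ t\ge0}\frac{V'(\vf')+\delta t\sqrt{2R_c(H(\vf'))}}{(1+t^2)^{3/2}}\ \ge\ \Lambda' .
\]
At a maximum point $(\vf',t)$, we have
\[
\Lambda'(1+\tfrac32t^2)\le V'(\vf')+O(\delta t)\le\Lambda'+O(\delta t).
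\]
So $t=O(\delta)$ and $V'(\vf')\to\Lambda'$ as $\delta\to0$. By Lemma \ref{lem:d} (ii), $\sqrt{3d'}\,\vf'$ approaches $\G'$. For $t=O(\delta)$, the quotient equals
\[
V'(\vf')\big(1-\tfrac32t^2\big)+\delta t\sqrt{2R_c(H(\vf'))}+O(\delta^4).
\]
We maximize this in $t$, and use elements of $\G'$ as test functions for the lower bound. The result is
\[
\Lambda(\omega,c)=\Lambda'+\frac{\delta^2}{3\Lambda'}\,\frac{r(c)}{(3d')^2}+o(\delta^2),\qquad\text{that is,}\qquad d(\omega,c)=d'-\frac{\delta^2}2r(c)+o(\delta^2).
\]
The case $c=0$ gives the expansion of $M_*$. With $s_j:=|c_j|^2/(1+|c_j|^2/4)$, we have $s_1<s_2$, and \eqref{q} yields
\[
q(s_j)=\frac{M_*}4+\frac{\delta^2}2\,\frac{r(c_j)-r(0)}{|c_j|^2}+o(\delta^2).
\]
By Step 2, $q(s_1)>q(s_2)$ for all small $\delta>0$.
\end{proof}

\section{Concavity of the least action: Nonnegative couplings}

Let $p$ be a homogeneous polynomial on a complex $L^2$ space, given by a square-integrable kernel. Denote by $[p]$ the $L^2$ norm of the symmetrization of this kernel. In finite dimensions this is the Bombieri norm, and the following formula is classical. A proof is included in Appendix \ref{appB}.

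\begin{lem}\label{lem:power}
If $p$ is cubic, then $\lim_{n\to\infty}[p^n]^{1/n}=\sup_{\|g\|_{L^2}\le1}|p(g)|$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
\emph{Step 1: regularization.}
For $g\in L^2(\R^4)^l$ define $\vf$ by $\hat f_k=(\sigma_k/L_k)^{1/2}g_k$. Then $A_{\omega,c}(\vf)=\|g\|_{L^2}^2$, and
\[
V(\vf)=(2\pi)^{-2}\Re\sum a_{ijk}\iint\hat f_i(\xi_1)\hat f_j(\xi_2)\overline{\hat f_k(\xi_1+\xi_2)}\,d\xi_1d\xi_2 .
\]
Since $a_{ijk}\ge0$, the supremum $\Lambda$ may be taken over $g\ge0$. With $\gamma_\e(\eta):=(\pi\e)^{-2}e^{-|\eta|^2/\e}$, define the cubic polynomial
\[
p_\e(g):=(2\pi)^{-2}\sum a_{ijk}\int_{\R^{12}}\gamma_\e(\xi_3-\xi_1-\xi_2)\,e^{-\e(|\xi_1|^2+|\xi_2|^2+|\xi_3|^2)}\hat f_i(\xi_1)\hat f_j(\xi_2)\hat f_k(\xi_3)\,d\xi .
\]
Its kernel $\mathcal K$ is nonnegative and square-integrable. Let $\Lambda_\e$ be the supremum of $|p_\e|$ on the unit ball, which may again be taken over $g\ge0$. For $g\ge0$ of norm one,
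\[
p_\e(g)\le\int\gamma_\e(\eta)V(e^{i\eta\cdot x}\vf)\,d\eta\le\Lambda\int\gamma_\e(\eta)\big(1+C|\eta|+C|\eta|^2\big)^{3/2}d\eta .
\]
Also $p_\e(g)\to V(\vf)$ for $0\le g\in C_c$. Therefore $\Lambda_\e\to\Lambda$ as $\e\to0$, for each $(\omega,c)$.

\emph{Step 2: Gaussian representation.}
Symmetrization is an orthogonal projection, so
\[
[p_\e^n]^2=\frac1{(3n)!}\sum_{\pi}\big\langle\mathcal K^{\otimes n},\pi\mathcal K^{\otimes n}\big\rangle ,
\]
where $\pi$ runs over the permutations of the $3n$ variables. Each variable receives a factor $L_k^{-1/2}$ from both sides of the inner product. Thus $[p_\e^n]^2$ is a finite linear combination, with nonnegative coefficients, of integrals
\[
\int_{\R^{12n}}\exp\Big(-\sum_{j,j'}B_{jj'}\,\xi_j\cdot\xi_{j'}\Big)\prod_{j=1}^{3n}\frac1{L_{k_j}(\xi_j)}\,d\xi .
\]
The coefficients and the positive definite matrices $B$ do not depend on $(\omega,c)$.

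We insert $L^{-1}=\int_0^\infty e^{-tL}dt$ in each factor and integrate in $\xi$. With $B_t:=B+\operatorname{diag}(\kappa_{k_j}t_j)$, the integral becomes
\[
\pi^{6n}\int_{(0,\infty)^{3n}}(\det B_t)^{-2}\exp\Big(-\omega\sum_j\sigma_{k_j}t_j+\frac{|c|^2}4\,t\cdot B_t^{-1}t\Big)dt .
\]
The exponent is linear in $(\omega,|c|^2)$. By H\"older's inequality, $\log[p_\e^n]$ is convex in these variables. By Lemma \ref{lem:power} and Step 1, so are $\log\Lambda_\e$ and $\log\Lambda$. Hence $d$ is log-concave in $(\omega,|c|^2)$. It is also positive and homogeneous of degree one in these variables, and so it is concave.

\emph{Step 3: the mass.}
Let $\vf\in\G_{\omega,c}$. By concavity and Lemma \ref{lem:d} (iii),
\begin{equation}\label{tangent}
d(\omega',c)\le d(\omega,c)+M(\vf)(\omega'-\omega)\qquad\text{for all }\omega'\ge\omega .
\end{equation}
Dividing by $\omega'$ and letting $\omega'\to\infty$, we obtain $M(\vf)\ge M_*$.

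Now consider the model with $\kappa\ne1/2$, and let $c\neq0$. If $M(\vf)=M_*$, then \eqref{tangent} and \eqref{q} give $q(0+)\ge q(|c|^2/\omega)$. So it remains to show that $q(s)>q(0+)$ for $0<s<s_*$.

Take $Q=(\phi,\psi)\in\G^+$ with $\mu(Q)=q(0+)$. Write $\zeta^Q=(\phi\theta_1,\psi\theta_2)$, so that $\Theta=2\theta_1-\theta_2\not\equiv0$ by Lemma \ref{lem:L}. For $\lambda>0$ put
\[
\vf^\lambda(x):=\lambda^2\big(\phi e^{i\sqrt s\,\theta_1/\lambda},\ \psi e^{i\sqrt s\,\theta_2/\lambda}\big)(\lambda x).
\]
This belongs to $H^1$, by the inequality form of \eqref{gsr}. A direct computation gives
\[
A_{1,\sqrt se_1}(\vf^\lambda)=2M_*\lambda^2+M_*+sN,\qquad V(\vf^\lambda)=\lambda^2\int\phi^2\psi\cos\frac{\sqrt s\,\Theta}\lambda\,dx,
\]
where
\[
N:=\int\Big(\phi^2|\nabla\theta_1|^2+\frac\kappa2\psi^2|\nabla\theta_2|^2\Big)dx-\ell_Q(\zeta^Q).
\]
Recall that $\int\phi^2\psi=2M_*$. The quantity $2A_{1,\sqrt se_1}(\vf^\lambda)-3V(\vf^\lambda)$ is positive for small $\lambda$ and negative for large $\lambda$. Choose $\lambda$ where it vanishes. Using $1-\cos y<y^2/2$ for $y\ne0$, and \eqref{gsr} with $W=\frac12\phi^2\psi$, we conclude that
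\[
d(1,\sqrt s\,e_1)\le S_{1,\sqrt se_1}(\vf^\lambda)<M_*+s\Big(N+\frac12\int\phi^2\psi\,\Theta^2dx\Big)\le M_*-s\mu(Q).
\]
This means that $q(s)>q(0+)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:d}}\label{appA}

(i) The number $\Lambda$ is finite by the Sobolev inequality, and positive because $F$ is positive somewhere. A small change of $(\omega,c)$ multiplies $A_{\omega,c}$ by a factor uniformly close to $1$. A change of $F$ by $G$ changes $V(\vf)$ by at most $\sup_{|z|\le1}|G|\,\|\vf\|_{L^3}^3$. This proves continuity.

(ii) After normalization, $A_{\omega,c}(\vf_n)=1$ and $V(\vf_n)\to\Lambda$. Thus $\vf_n$ does not tend to $0$ in $L^3$. By Lions' lemma \cite{Lions}, after translations a subsequence converges weakly and almost everywhere to some $\vf\ne0$. Put $a:=A_{\omega,c}(\vf)\in(0,1]$, so that $A_{\omega,c}(\vf_n-\vf)\to1-a$. The Brezis--Lieb lemma \cite{BL} gives
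\[
\Lambda=V(\vf)+\lim_{n\to\infty}V(\vf_n-\vf)\le\Lambda\big(a^{3/2}+(1-a)^{3/2}\big).
\]
Hence $a=1$, the convergence is strong, and $\vf$ is a maximizer. Least-action profiles for converging parameters satisfy the hypothesis by the estimates in (i).

(iii) Since $A_{\omega,c}(\vf)=3d(\omega,c)$, we have
\[
d(\omega+h,c)\le J_{\omega+h,c}(\vf)=d(\omega,c)\Big(1+\frac{hM(\vf)}{3d(\omega,c)}\Big)^3 .
\]
Expanding the cube gives the claim.\qed

\section{Proof of Lemma \ref{lem:power}}\label{appB}

Let $\rho$ be the supremum of $|p|$ on the unit ball. The Cauchy--Schwarz inequality gives $\rho^n\le[p^n]$. We have $[p_1p_2]\le[p_1][p_2]$, because symmetrization is a contraction. For a homogeneous polynomial $p_1$ of degree $m$ on $\C^D$, a computation on monomials gives
\[
[p_1]^2=\binom{m+D-1}{m}\int_{S^{2D-1}}|p_1|^2\le(m+1)^D\sup_{S^{2D-1}}|p_1|^2 ,
\]
where the measure on the sphere is normalized.

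Given $\delta>0$, choose an orthogonal projection $\Pi$ of finite rank $D$ such that $p':=p\circ\Pi$ satisfies $[p-p']\le\delta$. Since $|p'|\le\rho$ on the unit ball,
\[
[p^n]\le\sum_{j=0}^n\binom nj\big[(p')^j\big]\,\delta^{n-j}\le(3n+1)^{D/2}(\rho+\delta)^n .
\]
Taking $n$-th roots and letting $n\to\infty$, and then $\delta\to0$, completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CW} R. Chen and J. Wang, \emph{Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system}, arXiv:2612.05010.

\bibitem{Dod} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. \textbf{285} (2015), 1589--1618.

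\bibitem{FW} G. Fibich and X.-P. Wang, \emph{Stability of solitary waves for nonlinear Schr\"odinger equations with inhomogeneous nonlinearities}, Phys. D \textbf{175} (2003), 96--108.

\bibitem{FHI} N. Fukaya, M. Hayashi and T. Inui, \emph{Traveling waves for a nonlinear Schr\"odinger system with quadratic interaction}, Math. Ann. \textbf{388} (2024); arXiv:2209.05305.

\bibitem{HOT} N. Hayashi, T. Ozawa and K. Tanaka, \emph{On a system of nonlinear Schr\"odinger equations with quadratic interaction}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 661--690.

\bibitem{IKN} T. Inui, N. Kishimoto and K. Nishimura, \emph{Scattering for a mass critical NLS system below the ground state with and without mass-resonance condition}, Discrete Contin. Dyn. Syst. \textbf{39} (2019); arXiv:1810.07904.

\bibitem{IN} T. Inui and K. Nishimura, \emph{Scattering for the quadratic NLS system in $\R^5$ without mass resonance or radial symmetry}, arXiv:2609.32364.

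\bibitem{KLR} J. Krieger, E. Lenzmann and P. Rapha\"el, \emph{Nondispersive solutions to the $L^2$-critical half-wave equation}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 61--129.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{NP1} N. Noguera and A. Pastor, \emph{On a system of Schr\"odinger equations with general quadratic-type nonlinearities}, arXiv:1908.04159.

\bibitem{NP2} N. Noguera and A. Pastor, \emph{Scattering for quadratic-type Schr\"odinger systems in dimension five without mass-resonance}, arXiv:2103.13472.

\bibitem{Pol} S. Polzer, \emph{Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron}, arXiv:2206.14425.

\bibitem{Sha} J. Shatah, \emph{Stable standing waves of nonlinear Klein--Gordon equations}, Comm. Math. Phys. \textbf{91} (1983), 313--327.

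\end{thebibliography}

\end{document}
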